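\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\bt}{{\bf t}}
\newcommand{\be}{{\bf e}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Bun}{{\rm Bun}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
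\newcommand{\Spin}{{\rm Spin}}

\begin{document}
\title[A Torelli theorem for parahoric bundles over an elliptic curve]{A Torelli theorem for parahoric bundles with arbitrary weights over an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be an elliptic curve, $S\subset C$ a nonempty finite subset and $G$ a simple, simply connected group. We prove that the moduli space of semistable parahoric $G$-bundles over $(C,S)$, with arbitrary weights, either determines $(C,S)$ or does not depend on $(C,S)$ at all. We list the weights for which the second alternative holds. With at least three marked points, they give only products of flag varieties of type $A$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Mumford and Newstead \cite{MN68}, a smooth complex curve of genus $g\ge2$ can be recovered from its moduli space of stable rank two bundles with a fixed determinant of odd degree. For parabolic bundles one wants to recover the marked points as well. In rank two this was done in \cite{BBR01} for $g\ge 2$ and small weights, and in \cite{BHK10} for $g=0$ and the central weight. Full flags of any rank with generic weights are treated in \cite{AG21}, for $g\ge4$.

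In genus one the answer depends on the data. Fassarella and Justo \cite{FJ20} prove the Torelli theorem for rank two, weights $(\frac12,\dots,\frac12)$ and $n\ge3$ marked points. With two points the same moduli space is $\P^1\times\P^1$ \cite{FV16}. In rank three with one point, Alvarenga, Kaur and Loray \cite{AKL26} find the variety $\P(T\P^2)$, and they recover the curve from it together with a distinguished divisor. Without marked points, the moduli space of $G$-bundles is a weighted projective space \cite{Lo76,FM00}. We decide the question for all simple, simply connected groups, all parahoric structures and all weights, generic or not.

Let $C$ be an elliptic curve, let $S=\{p_1,\dots,p_n\}\subset C$ with $n\ge1$, and let $G$ be a simple, simply connected complex group. A \emph{weight vector} is a tuple $\bt=(t_1,\dots,t_n)$ of noncentral elements of finite order in $G$, each taken up to conjugacy. We write $\cM_\bt(C,S)$ for the moduli space of semistable parahoric $G$-bundles of local type $t_i$ at $p_i$, see Section \ref{parahoric}.

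This includes parabolic vector bundles of rank $r$ with arbitrary nontrivial flags and fixed determinant of degree $d$. Write their weights at $p_i$, repeated according to multiplicity, as $1>w_{i,1}\ge\dots\ge w_{i,r}\ge0$. As usual, there is no loss in taking them rational. We call $(d,w)$ a \emph{presentation} of a weight vector $\bt$ for $\SL_r$ if there are $s_i\in\Q$ such that $t_i$ has eigenvalues $\exp(2\pi\sqrt{-1}(w_{i,a}-s_i))$ and $r\sum s_i=d+\sum w_{i,a}$. Every $(d,w)$ presents some $\bt$, and twisting by a parabolic line bundle identifies the two moduli spaces.

We say that $\bt$ is \emph{exceptional} in the following cases. Eigenvalues refer to the vector representation, which for $\Spin_8$ may be any of the three. We use the identifications $\Spin_5=\Sp_4$ and $\Spin_6=\SL_4$.
\begin{enumerate}
\item[(E1)] $G=\SL_r$, and there are a presentation $(d,w)$ of $\bt$ and an integer $0<k<r$ with
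\[
kd\equiv1 \pmod r,\qquad \sum_{i=1}^n\ \sum_{a\le k<b}(w_{i,a}-w_{i,b})\le1 .
\]
\item[(E2)] $G=\Spin_m$ with $m\ge5$, $n=1$, and $t_1$ has eigenvalues $\lambda,\lambda^{-1},1,\dots,1$.
\item[(E3)] $G=\Spin_{2r+1}$ with $r\ge2$, $n\le2$, and each $t_i$ has eigenvalues $1,-1,\dots,-1$.
\item[(E4)] $G=\Sp_{2r}$ with $r\ge2$, $n=1$, and $t_1$ has eigenvalues $\lambda,\lambda^{-1},1,\dots,1$.
\item[(E5)] $G=\Sp_6$, $n=1$, and $t_1$ has eigenvalues $1,1,-1,-1,-1,-1$.
\item[(E6)] $G=G_2$, $n=1$, and the centralizer of $t_1$ is $\SL_3$.
\end{enumerate}

\begin{thm}\label{main}
Let $G$ be a simple, simply connected group and let $\bt$ be a weight vector of length $n\ge1$.
\begin{enumerate}
\item Assume that $\bt$ is not exceptional. Let $(C',S',G',\bt')$ be any other datum as above. If $\cM_\bt(C,S)$ and $\cM_{\bt'}(C',S')$ are isomorphic, or merely isomorphic in codimension one, then there is an isomorphism $C\to C'$ carrying $S$ onto $S'$. Moreover $\bt'$ is not exceptional, and $G$ and $G'$ have the same dual Coxeter number.
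\item Assume that $\bt$ is exceptional. Then the isomorphism class of $\cM_\bt(C,S)$ is the same for all $(C,S)$. In case {\rm(E1)} it is the product of the $n$ flag varieties given by the presentation.
\end{enumerate}
\end{thm}

Thus the Torelli theorem holds without restriction for $F_4$, $E_6$, $E_7$ and $E_8$. For $n\ge3$ it fails only for the products of flag varieties in (E1). For vector bundles, part (1) also recovers the rank. For rank two and the central weight, the inequality in (E1) reads $n\le2$, so the theorem of \cite{FJ20} is a special case. The spaces of \cite{FV16,AKL26} fall under (E1). We do not identify the varieties in cases (E2)--(E6), nor do we classify the isomorphisms in (1).

The exceptional weights are exactly those for which the bundles that are not regularly stable contain a divisor of the moduli stack (Proposition \ref{codim}). Such a divisor trivializes the family of moduli spaces (Proposition \ref{constant}). That argument is modelled on Hitchin's formula for the Kodaira--Spencer class \cite{Hi90,BMW21}, in the loop group form of \cite{BZF04}.

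For the other weights we use Hecke curves instead of the Hitchin discriminant used in \cite{FJ20,AG21}. These curves were introduced in \cite{NR78} and applied to Torelli theorems in higher genus in \cite{HR04,Su05}. Here they need not be the rational curves of least degree. We single them out by means of the class in $H^3$ used in \cite{MN68}; compare \cite{Iy09} for the Abel--Jacobi map on Hecke curves. The key point is that a rational curve at which the infinitesimal Abel--Jacobi map vanishes modifies the bundle only at $S$ (Proposition \ref{critical}). This locates the marked points too.

\medskip
\noindent{\bf Notation and conventions.} The ground field is $\C$. We fix a maximal torus $T\subset G$ and positive roots in its root system $\Phi$. We write $Z$ for the center, $h^\vee$ for the dual Coxeter number, $\varpi_\alpha$ for the fundamental weights, and $\be(\mu)=\exp(2\pi\sqrt{-1}\mu)$. The invariant form $(\ ,\ )$ on $\g$ gives long roots square length $2$. Coordinates $e_j$ on root systems are Bourbaki's. An open subset is \emph{big} if its complement has codimension at least two. Two varieties are \emph{isomorphic in codimension one} if they have isomorphic big open subsets.

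\section{Parahoric bundles}\label{parahoric}

\begin{say}{\bf The moduli space.}
Write $t_i=\be(\theta_i)$ with $\theta_i$ in the closed fundamental alcove. Let $\cC$ be the orbifold obtained from $C$ by putting a cyclic isotropy group of sufficiently divisible order at each $p_i$. It is the quotient of a smooth curve $\widetilde C$ of genus at least two by a finite group. Rational cocharacters $\mu_i$ define a $T$-bundle $\cO(\sum\mu_ip_i)$ on $\cC$, whose \emph{local type} at $p_i$ is $\be(\mu_i)$. We denote by $\Bun$ the stack of $G$-bundles on $\cC$ of local types $t_i$. A bundle is \emph{semistable} (respectively \emph{stable}) if $\deg F(\g/\mathfrak p)\ge0$ (respectively $>0$) for every reduction $F$ to a maximal parabolic subgroup $P$.

We recall some facts from \cite{BS15}. The assumption on the genus made there serves to provide the cover $\widetilde C$, which we have. The stack $\Bun$ is the stack of torsors under a smooth affine group scheme $\cG$ on $C$ with connected fibers. This group scheme is $G$ over $C\setminus S$. At $p_i$ it is given by the parahoric subgroup $\mathcal P_i\subset G(\C((z)))$ whose Lie algebra contains the root vector $z^ky_\beta$ exactly when $k+\beta(\theta_i)\ge0$. The stack $\Bun$ is smooth and irreducible \cite[Proposition 1, Theorem 2]{He10}. Its semistable locus has a good moduli space
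\[
\pi:\Bun^{ss}\longrightarrow\cM=\cM_\bt(C,S),
\]
which is a normal projective variety. The closed points of $\Bun^{ss}$ are the polystable bundles, and those with finite automorphism group are the stable ones. A stable bundle with automorphism group $Z$ is \emph{regularly stable}. These bundles form an open substack $\Bun^{rs}=\pi^{-1}(\cM^{rs})$, which is a $Z$-gerbe over a smooth open subset $\cM^{rs}\subset\cM$.

Let $V$ be a vector bundle on $\cC$ which is $\bigoplus_j\cO(m_{ij}p_i)$ near $p_i$. As $C$ has genus one, the Riemann--Roch formula is
\begin{equation}\label{RR}
\chi(V)=\deg V-\sum_{i,j}\big(m_{ij}-\lfloor m_{ij}\rfloor\big).
\end{equation}
For a closed subgroup $H\subset G$, the stack of $H$-bundles on $\cC$ is smooth of dimension $-\chi(F(\mathfrak h))$ at $F$, and extension of the structure group is representable. So the image of the component containing $F$ satisfies
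\begin{equation}\label{estimate}
{\rm codim}\ \ge\ -\chi(F(\g/\mathfrak h)).
\end{equation}
Equality holds if $H^0(F(\g/\mathfrak h))=0$, since the map is then unramified at $F$.
\end{say}

\begin{say}{\bf Modifications.}\label{modifications}
For $x\in C$ let $\Gr_x$ be the affine flag variety of $\cG$ at $x$. It is $G(\C((z)))/\mathcal P_i$ for $x=p_i$, and the affine Grassmannian $\Gr$ of $G$ for $x\notin S$. We denote its base point by $o$. The $\Gr_x$ form a family over $C$ which is ind-projective locally on $C$ \cite[Theorem 1.19]{Ri16}.

Let $E\in\Bun$ and let $\varphi$ be a trivialization of $E$ on the formal disc at $x$. Regluing gives a map $\Gr_x\to\Bun$ sending $o$ to $E$, whose values we call \emph{modifications} of $(E,\varphi)$ at $x$. This map is surjective, because all $\cG$-torsors are isomorphic over $C\setminus\{x\}$ \cite[Theorem 1]{He10}. Since $\Gr_x$ is a countable union of rational varieties, $\cM$ is unirational. On a subvariety of $\Gr_x$ the modification depends only on a finite jet of $\varphi$, and we truncate $\varphi$ accordingly without comment.

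The group ${\rm Pic}(\Gr)$ is generated by $\cO(1)$, which embeds $\Gr$ in the projective space of the basic representation of the affine Lie algebra \cite{Ku02}. The point $o$ goes to the highest weight vector $v_0$.

\begin{Lemma}\label{lines}
The lines of $\Gr$ through $o$ are those joining $v_0$ to $(z^{-1}y)v_0$, with $y$ in the minimal nilpotent orbit of $\g$. They are parametrized by the adjoint variety of $G$, which has dimension $2h^\vee-3$.
\end{Lemma}

\begin{proof}
After translating by $G[[z]]$, a line through $o$ contains a point $z^\lambda$ with $\lambda\neq0$ dominant. It is then stable under $T$, which acts on its tangent space at $o$ by $\pm(\lambda,\cdot)$. This character occurs in $\g((z))/\g[[z]]$, so it is a root. The root is long because the coroot lattice is even. Hence $\lambda$ is the coroot of the highest root, and all lines through $o$ are conjugate under $G[[z]]$. The orbit of $o$ under the $\SL_2$ of the simple affine root $\alpha_0$ is such a line, and its conjugates are the lines of the statement.
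\end{proof}

We denote by $X\subset\Gr$ the union of these lines. It is the projective cone with vertex $o$ over the adjoint variety.
\end{say}

\begin{say}{\bf The third cohomology.}
Below, $W_\bullet$ is the weight filtration.

\begin{Lemma}\label{H3}
Assume that stable bundles exist. For every smooth Zariski open subset $U\subset\cM$, the Hodge structure $W_3H^3(U,\Q)$ is either zero or isomorphic to $H^1(C,\Q)(-1)$.
\end{Lemma}

\begin{proof}
Let $\Bun_G$ be the stack of $G$-bundles on $C$. Its rational cohomology is freely generated by the K\"unneth components of the characteristic classes \cite{AB83}. So $H^1(\Bun_G)=0$ and $H^3(\Bun_G)=H^1(C)(-1)$. The stack with Iwahori structure at every $p_i$ is a $(G/B)^n$-bundle over $\Bun_G$, and hence has the same $H^3$. It is also a bundle of flag varieties over $\Bun$. Therefore $H^3(\Bun)$ embeds in $H^1(C)(-1)$.

Restriction from a smooth variety to an open subset is onto on the lowest weight part. By the usual approximation of quotient stacks by varieties, $W_3H^3(\pi^{-1}U)$ is thus a quotient of $H^3(\Bun)$.

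Kirwan's partial desingularization \cite{Ki85,ER21} gives a smooth Deligne--Mumford stack mapping to $\pi^{-1}U$ whose coarse space is proper and birational over $U$. As $U$ is smooth, pull-back to this stack is injective on $H^3(U,\Q)$. Hence so is $\pi^*$. Thus $W_3H^3(U)$ is a subquotient of the simple Hodge structure $H^1(C)(-1)$.
\end{proof}

Stable bundles always exist, by Proposition \ref{codim} below.
\end{say}

\section{The exceptional weights}

\begin{say}{\bf Parabolic reductions.}
Let $\alpha$ be a simple root, $P$ the corresponding maximal parabolic subgroup and $L$ its Levi factor. Let $\Phi_k$ be the set of roots in which $\alpha$ has coefficient $k$, and let $\g=\bigoplus_{|k|\le m}\g_k$ be the associated grading, with $\g_m\ne0$. For $k\ne0$ the $L$-module $\g_k$ is irreducible, and the Weyl group of $L$ is transitive on the roots of a given length in $\Phi_k$ \cite{ABS90}. The set $\Phi_1$ generates the root lattice, and $[\g_{k+1},\g_{-k}]=\g_1$ for $1\le k<m$.

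A \emph{destabilizing type} is a tuple $(\alpha,\mu_1,\dots,\mu_n)$ such that $\be(\mu_i)$ is conjugate to $t_i$ and $\mu=\sum\mu_i$ satisfies $\varpi_\alpha(\mu)\ge0$. We attach to it the integers
\[
c_k=\sum_{i=1}^n\sum_{\beta\in\Phi_k}\lceil\beta(\mu_i)\rceil,\qquad c=c_1+\dots+c_m .
\]

\begin{Lemma}\label{numerical}
Every destabilizing type has $c\ge1$. There is one with $c=1$ if and only if $\bt$ is exceptional.
\end{Lemma}

\begin{proof}
We may take $t_i=\be(\mu_i)$. Put $a_i(\beta)=\lceil\beta(\mu_i)\rceil-\beta(\mu_i)\in[0,1)$. This number vanishes exactly when $\beta(t_i)=1$. We have
\[
c_k=\sum_{\beta\in\Phi_k}\beta(\mu)+\sum_i\sum_{\beta\in\Phi_k}a_i(\beta),
\]
and the first sum is a positive multiple of $\varpi_\alpha(\mu)$. So $c_k\ge0$. No $a_i$ vanishes identically on $\Phi_1$, because $t_i$ is not central. So $c_1\ge1$, which proves the first assertion.

Assume $c=1$. Then $c_k=0$ for $k\ge2$, and
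\begin{equation}\label{budget}
\sum_i\sum_{\beta\in\Phi_1}a_i(\beta)\le1,\quad\text{with equality if and only if }\varpi_\alpha(\mu)=0 .
\end{equation}
By a \emph{relation} we mean an equality $\beta_1+\beta_2=\beta_3+\beta_4$ between roots of $\Phi_1$ with $\{\beta_1,\beta_2\}\cap\{\beta_3,\beta_4\}=\emptyset$.

\smallskip
\emph{Case 1: $m\ge2$.} Here $\varpi_\alpha(\mu)=0$, and every $t_i$ acts trivially on $\g_{\pm k}$ for $k\ge2$. If $m\ge3$ it would act trivially on $\g_1=[\g_3,\g_{-2}]$. So $m=2$.

Take $\beta\in\Phi_1$ with $\beta(t_1)\ne1$. There is $\gamma\in\Phi_2$ with $\beta'=\gamma-\beta\in\Phi_1$, and then $a_1(\beta)+a_1(\beta')=1$. By \eqref{budget}, $n=1$ and $\beta,\beta'$ are the only roots of $\Phi_1$ which are nontrivial on $t_1$. The algebra $[\g_2,\g_{-2}]$ commutes with $t_1$. So it preserves $\g_\beta\oplus\g_{\beta'}$, and also $\g_\gamma=[\g_\beta,\g_{\beta'}]$. If $\Phi_2\neq\{\gamma\}$, there is a root $\delta$ of $L$ with $\gamma+\delta\in\Phi_2$, and $\g_\delta\subset[\g_2,\g_{-2}]$ moves $\g_\gamma$. Hence $\Phi_2=\{\gamma\}$ and $\gamma$ is the highest root.

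Thus $\Phi_1$ splits into pairs with sum $\gamma$, and exactly one pair is nontrivial on $t_1$. In particular $\beta$ is not in the lattice spanned by the other pairs. We go through the types.
\begin{itemize}
\item In types $D$, $E$ and $F_4$ this is impossible, because every root of $\Phi_1$ occurs in a relation between four different pairs. For long roots, take $(e_1+e_3)+(e_1-e_3)=(e_1+e_4)+(e_1-e_4)$ in a subsystem $D_4$ with $\gamma=e_1+e_2$. For the short roots of $F_4$, take $\frac12(1,1,1,1)+\frac12(1,1,1,-1)=e_1+(e_2+e_3)$.
\item In type $G_2$ the short pair spans the root lattice. So $t_1$ is trivial on the long roots, and we are in (E6).
\item In type $B_r$, $r\ge3$, the relations $(e_1+e_j)+(e_1-e_j)=2e_1$ show that the nontrivial pair is $\{e_1,e_2\}$. Again $t_1$ is trivial on the long roots, and we are in (E3).
\item In type $C_r$, $r\ge2$, the pairs are $\{e_1\pm e_j\}$ and $e_1(\mu)=0$. We are in (E4).
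\end{itemize}

\smallskip
\emph{Case 2: $m=1$ and every $a_i$ is additive on every relation.} For a simple root $\delta\ne\alpha$, the difference $a_i(\beta+\delta)-a_i(\beta)$ is then independent of $\beta$, whenever it is defined. Every root of $\Phi_1$ is reached from $\alpha$ by adding simple roots. So $a_i|_{\Phi_1}$ is the restriction of a linear function. It follows that $\sum_i\lceil\beta(\mu_i)\rceil=\beta(\lambda)$ on $\Phi_1$ for some coweight $\lambda$.

For $m=1$ the sum of the roots of $\Phi_1$ is $h^\vee\varpi_\alpha$. So $h^\vee\varpi_\alpha(\lambda)=1$. Since $|Z|\varpi_\alpha(\lambda)\in\Z$, the number $h^\vee$ divides $|Z|$, and $G=\SL_r$.

Order the coordinates so that $\Phi_1=\{e_b-e_a: a\le k<b\}$. By linearity, $a_i(e_b-e_a)=w_{i,a}-w_{i,b}$ for numbers $w_{i,a}\in[0,1)$, of which the first $k$ are the largest. Then $e_a(\mu_i)=w_{i,a}-s_i+d_{i,a}$ with $s_i\in\Q$ and $d_{i,a}\in\Z$. Putting $d=\sum d_{i,a}$ and reordering within the two blocks, we get a presentation of $\bt$ with
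\[
c=kd-r\sum_i\sum_{a\le k}d_{i,a}.
\]
With \eqref{budget}, this gives (E1). Conversely, under (E1) we can choose integers $d_{i,a}$ such that each $\mu_i$ has trace zero and $c=1$. The inequality in (E1) then says that $\varpi_\alpha(\mu)\ge0$.

\smallskip
\emph{Case 3: $m=1$ and, say, $a_1(\beta_1)+a_1(\beta_2)=a_1(\beta_3)+a_1(\beta_4)+1$ for some relation.} If $\beta_1\ne\beta_2$, then \eqref{budget} gives
\begin{equation}\label{two}
n=1,\qquad\varpi_\alpha(\mu)=0,\qquad\{\beta\in\Phi_1:\beta(t_1)\ne1\}=\{\beta_1,\beta_2\}.
\end{equation}

Suppose that $G$ is simply laced. Distinct roots of $\Phi_1$ have product $0$ or $1$. Pairing the relation with $\beta_1$ shows that $\beta_2$ is orthogonal to $\beta_1$, while $\beta_3$ and $\beta_4$ are not. The roots of $\Phi_1$ orthogonal to $\beta_1$ form one orbit under the stabilizer of $\beta_1$ in the Weyl group of $L$. Their number is $(k-1)(r-k-1)$ if $G/P$ is the Grassmannian of $k$-planes in $\C^r$, $1$ for a quadric, $\binom{r-2}2$ for a spinor variety of $D_r$, $5$ for $E_6$ and $10$ for $E_7$. If there were more than one, a conjugate of our relation would contain exactly one root nontrivial on $t_1$, which is absurd. So $G/P$ is a quadric, and \eqref{two} gives (E2).

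Suppose that $G$ has type $B_r$, $r\ge2$, so $\Phi_1=\{e_1,e_1\pm e_j\}$. The integers
\[
b_{ij}=2a_i(e_1)-a_i(e_1+e_j)-a_i(e_1-e_j)\in\{0,\pm1\}
\]
are not all zero. If one of them is $-1$, then \eqref{two} gives (E2). Assume that none is. If $b_{ij}=1$ then $a_i(e_1)\ge\frac12$, and $b_{il}=0$ would violate \eqref{budget}. So $b_{ij}=b_i$ is independent of $j$, and $b=\sum b_i$ is $1$ or $2$. Now
\[
1=c=(2r-1)\sum_i\lceil e_1(\mu_i)\rceil-(r-1)b .
\]
As $2r-1$ does not divide $r$, we have $b=2$. By \eqref{budget}, $n=2$, $a_i(e_1)=\frac12$ and all other values vanish. This is (E3).

Suppose that $G$ has type $C_r$, $r\ge3$, so $\Phi_1=\{e_j+e_k: j\le k\}$. Write $-e_j(\mu_1)\equiv u_j+\varepsilon_j/2$ modulo $\Z$, with $0\le u_j<\frac12$ and $\varepsilon_j\in\{0,1\}$. Then $a_1(2e_j)=2u_j$. The $\varepsilon_j$ are not all equal, since $a_1$ is not linear. For $j\neq k$ we have $u_j+u_k<\frac12$. Indeed, otherwise $u_j>0$ and \eqref{budget} forces $a_1(2e_l)=a_1(e_j+e_l)=0$ for a third index $l$, which is impossible. Hence $a_1(e_j+e_k)\ge\frac12$ whenever $\varepsilon_j\ne\varepsilon_k$. There are at least $r-1$ such pairs. By \eqref{budget}, $r=3$, $n=1$, all $u_j$ vanish and $\varpi_\alpha(\mu)=0$. The last condition says that $\sum\varepsilon_j$ is even, which gives (E5).

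\smallskip
It remains to exhibit a destabilizing type with $c=1$ in cases (E2)--(E6).
\begin{itemize}
\item In (E2) and (E4), take $\alpha=\alpha_1$ and $\mu_1=ae_2$ with $0<a<1$.
\item In (E3) with $n=1$, take $\alpha=\alpha_2$ and $\mu_1=\frac12(1,-1,1,\dots,1)$. With $n=2$, take $\alpha=\alpha_1$ and $\mu_1=-\mu_2=\frac12(1,\dots,1)$. Note that the two lifts of ${\rm diag}(1,-1,\dots,-1)$ to $\Spin_{2r+1}$ are conjugate.
\item In (E5), take $\alpha=\alpha_3$ and $\mu_1=(0,\frac12,-\frac12)$.
\item In (E6), take the long simple root $\alpha$, with $\alpha(\mu_1)=-1$, and let the short simple root have value $\frac23$ on $\mu_1$.\qedhere
\end{itemize}
\end{proof}
\end{say}

\begin{say}{\bf The complement of $\Bun^{rs}$.}
The next lemma deals with stable bundles having extra automorphisms.

\begin{Lemma}\label{extra}
Let $\sigma,t\in T$ be noncentral, and assume that the centralizer of $\sigma$ is semisimple. Then some positive root is nontrivial on both $\sigma$ and $t$. If there is only one, then $t$ is as in {\rm(E2)}.
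\end{Lemma}

\begin{proof}
The root spaces moved by $\sigma$ generate a nonzero ideal of $\g$, hence all of $\g$. This proves the first assertion.

Suppose that $\beta$ is the only such positive root. Since $\sigma$ exists, $G$ is not of type $A$. Say that a root has \emph{kind} $\sigma$ if it is nontrivial on $\sigma$ and trivial on $t$, and define kind $t$ symmetrically. If $\beta$ is a sum of two roots, then there is one of each kind. If the difference of two roots of different kinds is a root, then it is $\pm\beta$.

Assume that $\beta$ is long. Every root $\gamma$ with $(\gamma,\beta)=1$ has a kind, and both kinds occur. Two such roots which differ by a root have the same kind. But outside type $A$ these roots are the weights of an irreducible module $\g_1$, a contradiction. So $\beta$ is short.

In $G_2$, the root $\beta$ is a sum of two short roots whose difference is a long root, which is impossible. In $F_4$ and $C_r$, $r\ge3$, write $\beta=e_1-e_3$ in a subsystem $C_3$. The roots $e_1\pm e_2$ have the same kind, and $-e_2-e_3$ has the other. Then the root $e_1+e_3=(e_1-e_2)-(-e_2-e_3)$ gives a contradiction.

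So $G$ has type $B_r$, $r\ge2$, and we may take $\beta=e_1$. The roots $e_j$, $j\ge2$, all have one kind and the roots $e_1\pm e_j$ have the other. If the $e_j$ had kind $t$, all roots of the centralizer of $\sigma$ would be orthogonal to $e_1$, and it would not be semisimple. So $e_j(t)=1$ for $j\ge2$.
\end{proof}

\begin{Proposition}\label{codim}
The substack $\Bun^{rs}$ is nonempty. It is big in $\Bun$ if and only if $\bt$ is not exceptional. In that case $\cM^{rs}$ is big in $\cM$.
\end{Proposition}

\begin{proof}
A bundle which is not stable has a reduction $F$ to a maximal parabolic subgroup $P$ with $\deg F(\g/\mathfrak p)\le0$. Write the local types of $F$ as $\be(\mu_i)\in T$. Adding a multiple of $\alpha^\vee$ to $\mu_1$, we may assume that the line bundle $F(\varpi_\alpha)$ has degree $\varpi_\alpha(\mu)$. We get a destabilizing type, and $-\chi(F(\g/\mathfrak p))=c$ by \eqref{RR}.

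A stable bundle with a noncentral automorphism has a reduction $F$ to the centralizer $H$ of a noncentral $\sigma\in T$. The group $H$ is connected. It is semisimple because the automorphism group of the bundle is finite. Take the local types $t_i$ of $F$ in $T$. The bundle $F(\g/\mathfrak h)$ is self-dual, so by \eqref{RR} the number $-\chi(F(\g/\mathfrak h))$ counts the pairs $(i,\beta)$ with $\beta>0$ nontrivial on both $\sigma$ and $t_i$.

Only countably many families of reductions occur. So \eqref{estimate} and Lemmas \ref{numerical} and \ref{extra} show that the complement of $\Bun^{rs}$ has codimension at least one, and at least two if $\bt$ is not exceptional. In the latter case $\cM\setminus\cM^{rs}$ contains no divisor, because a divisor of the normal variety $\cM$ is generically Cartier and would pull back to a divisor.

Now let $\bt$ be exceptional, and take a destabilizing type with $c=1$. Consider the component of the stack of $L$-bundles containing $\cO(\sum\mu_ip_i)$. Since $\chi\le\deg$ on $\cC$, the estimate \eqref{estimate} for $L$ shows that its general member $F$ is semistable. The bundles $F(\g_{-k})$, $k>0$, are then semistable of degree at most zero. Twisting $F$ through the center of $L$ by a general element of ${\rm Pic}^0(C)$, we get $H^0(F(\g/\mathfrak p))=0$. Hence equality holds in \eqref{estimate} for $P$, and the bundles which are not stable contain a divisor.
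\end{proof}
\end{say}

\begin{say}{\bf Moduli spaces which do not depend on the curve.}
We begin with the explicit case.

\begin{Proposition}\label{flags}
In case {\rm(E1)}, $\cM$ is the product of the flag varieties given by the presentation.
\end{Proposition}

\begin{proof}
Since $r$ and $d$ are coprime, there is a unique stable vector bundle $V$ of rank $r$ with the given determinant \cite{At57}. Put $\psi(j)=\sum_i\sum_{a\le j<b}(w_{i,a}-w_{i,b})$ for $0\le j\le r$. This function is concave and vanishes at both ends. So it is subadditive as a function on $\Z/r$.

Let $V'\subset V$ be a proper subbundle of rank $j>0$. Then $e=jd-r\deg V'$ is positive, and $j\equiv ek$ modulo $r$. For any choice of flags,
\[
r\,{\rm pardeg}\,V'-j\,{\rm pardeg}\,V\ \le\ \psi(j)-e\ \le\ e\,\psi(k)-e\ \le\ 0 .
\]
So all flags on $V$ are semistable, and we obtain a morphism from the product of flag varieties to $\cM$. It is birational, because having underlying bundle $V$ is an open condition. A birational morphism from a rational homogeneous variety to a normal projective variety is an isomorphism.
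\end{proof}

\begin{Proposition}\label{constant}
If $\bt$ is exceptional, the isomorphism class of $\cM_\bt(C,S)$ is independent of $(C,S)$.
\end{Proposition}

\begin{proof}
The moduli stack of $n$-pointed curves of genus one is connected, so it suffices to prove that the isomorphism class is locally constant. Let $B$ be a small connected \'etale neighborhood of a point, over which the covers $\widetilde C$ form a family. Let $\fB\to B$ be the relative version of $\Bun$. It is smooth with irreducible fibers. A faithful representation of $G$ makes $\fB^{ss}$ affine over the stack of semistable vector bundles on the curves $\widetilde C$. By \cite{Si94,Al13} it therefore has a good moduli space $\pi:\fB^{ss}\to\fM$, which is a normal variety over $B$ with fibers $\cM_\bt(C_b,S_b)$.

Let $q$ be a section of the family of curves which avoids $S$, and let $z$ be a coordinate along $q$. Regluing the disc at $q$ by $z^{-1}\partial_z$ defines a vector field $v$ on $B$. We claim that $v$ lifts to a vector field $\xi$ on $\fM$.

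The claim implies the proposition. Indeed, a section of $\omega_C^{\otimes2}(S)$ vanishing at every $q$ is zero, so finitely many such fields $v$ span the tangent space of $B$ at the given point. The flows of their lifts identify the compact connected fibers near this point. These identifications are algebraic by GAGA.

\smallskip
\emph{Step 1: a divisor.} If $\fM\setminus\fM^{rs}$ contains a prime divisor, choose one, $\Delta$, and let $D\subset\fB$ be the closure of the pull-back of $\Delta$ over the smooth locus of $\fM$, with multiplicities. Otherwise let $D$ be any prime divisor in $\fB\setminus\fB^{rs}$, which exists by Proposition \ref{codim}. In both cases $D$ is a nonzero effective Cartier divisor disjoint from $\fB^{rs}$. So it contains no fiber of $\fB\to B$ and meets the general one.

Under modification at $q$, the bundle $\cO(D)$ pulls back to $\cO(\ell)$ on $\Gr$, with $\ell$ independent of all choices. Since $\Gr$ maps onto a fiber of $\fB\to B$, we have $\ell>0$.

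\smallskip
\emph{Step 2: the vector field.} Let $W\to\fB^{ss}$ be a small smooth affine chart, with a trivialization $\varphi$ of the family on the formal disc at $q$. By the seesaw principle, the pull-back of $D$ to $W\times X$ is given by an element of $\cO(W)\otimes H^0(X,\cO(\ell))$. Consider the affine chart of $X$ formed by the points $v_0+(z^{-1}y)v_0$. It is the closure of the minimal nilpotent orbit, and its tangent space at the vertex is $\g$. On this chart the equation is
\[
f_0+(f_1,y)+\text{terms of higher order in }y,
\]
where $f_0$ is an equation of $D$ on $W$ and $f_1:W\to\g$ is regular.

The group $G[[z]]$ acts on $X$ through $G(\C[z]/z^2)$. For $Y\in\g$, the commutation relations of the affine Lie algebra give
\[
\exp(zY)\big(v_0+(z^{-1}y)v_0\big)=\big(1+(Y,y)\big)v_0+(z^{-1}y)v_0 .
\]
So changing $\varphi$ by $\exp(zY)$ replaces $f_1$ by $f_1+\ell f_0Y$. Away from $D$ there are thus trivializations with $f_1=0$, obtained with $Y=-f_1/(\ell f_0)$. Any two of them differ by an element $g\in G[[z]]$ with $g'(0)=0$.

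A trivialization $\varphi$ lets us reglue the bundle together with the curve by $z^{-1}\partial_z$. This gives a first order deformation $v_\varphi$ lying over $v$. Changing $\varphi$ by $g$ changes the gluing by $\pm z^{-1}g'g^{-1}$. If $g'(0)=0$ this lies in $\g[[z]]$, and the deformation is unchanged. So the trivializations with $f_1=0$ define a vector field $\xi$ on $\fM^{rs}$ lifting $v$.

Let $h$ be a local regular function on $\fM$. On $W$ we have
\begin{equation}\label{xi}
f_0\cdot\xi(h)=f_0\cdot v_\varphi(h)\pm\frac1\ell\,(z^{-1}f_1)(h),
\end{equation}
where $z^{-1}f_1$ acts by infinitesimal regluing of the bundle. The right side is regular wherever $h$ is. It vanishes at any point where $f_0=f_1=0$.

\smallskip
\emph{Step 3: regularity.} As $\fM$ is normal, it suffices to exclude poles along divisors. By \eqref{xi}, only $\Delta$ can be a pole. Take a general point of $\Delta$, a local equation $u$ of $\Delta$ there, and the polystable bundle $E$ over it. Near $E$, the function $u\circ\pi$ is an equation of $D$.

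The group $R={\rm Aut}(E)$ is reductive and larger than $Z$. Take a Luna slice at $E$, with tangent space $N$. Its $R$-fixed locus is smooth with tangent space $N^R$, and it contains no regularly stable point. So it maps into $\fM\setminus\fM^{rs}$, which equals $\Delta$ near our point. Thus $d(u\circ\pi)$ is an $R$-invariant linear form on $N$ which vanishes on $N^R$, and it is zero. The equation of $D$ therefore vanishes to order at least two at $E$. Pulling it back to $X$, we get $f_0=f_1=0$ at $E$.

By \eqref{xi}, the pull-back of $u\,\xi(h)$ is regular at $E$ and vanishes there. If $\xi(h)$ had a pole along $\Delta$, then $1/(u\,\xi(h))$ would be regular at a general point of $\Delta$, a contradiction. This proves the claim.
\end{proof}
\end{say}

\section{The Torelli theorem for nonexceptional weights}

In this section $\bt$ is not exceptional and $U\subset\cM^{rs}$ is a big open subset. By Proposition \ref{codim}, $\cU=\pi^{-1}(U)$ is big in $\Bun$. The universal torsor descends to a $\cG/Z$-torsor $\cE$ on $C\times U$. Let $\cA$ be its bundle of Lie algebras, and let $p:C\times U\to U$ be the projection. Then $\cA$ has no sections on the fibers of $p$, and $R^1p_*\cA=T_U$. We denote by $\cR(U)$ the moduli space of stable maps of genus zero to $U$. A map $f:\P^1\to U$ is \emph{free} if $f^*T_U$ is globally generated.

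\begin{say}{\bf Hecke curves.}
We say that a map $f:R\to U$ from a tree of rational curves \emph{jumps} at $x\in C\setminus S$ if the pull-back of $\cE$ to $\{x\}\times R$ is nontrivial. Let $J(f)\subset C\setminus S$ be the set of these points. Since the trivial bundle on $R$ is rigid,
\begin{equation}\label{closed}
\{(f,x):x\in J(f)\}\ \text{ is closed in }\ \cR(U)\times(C\setminus S).
\end{equation}

\begin{Lemma}\label{jumps}
\begin{enumerate}
\item Let $x\in C$ and let $g:R\to\Gr_x$ be a stable map of genus zero. For general $(E,\varphi)$, the modification by $g$ takes values in $\cU$. Whenever it does, the resulting map $f:R\to U$ contracts only the components contracted by $g$.
\item If moreover $x\notin S$, $R=\P^1$ and $g(\infty)=o$, then $J(f)=\{x\}$.
\item Let $f:\P^1\to U$ satisfy $J(f)\ne C\setminus S$. Then $J(f)$ is finite, and $f$ is obtained from one bundle by simultaneous modifications $g_x:(\P^1,\infty)\to(\Gr_x,o)$ at the points $x\in S\cup J(f)$. For $x\in J(f)$ the map $g_x$ is nonconstant.
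\end{enumerate}
\end{Lemma}

\begin{proof}
The loop group acts on the stack of pairs $(E,\varphi)$. So modification by a fixed point of $\Gr_x$ is a flat map from this stack to $\Bun$. The preimage of $\Bun\setminus\cU$ in the product of this stack with $R$ thus has codimension at least two, and it misses the general copy of $R$. If $f$ contracts a component, the family on it is constant. Its identification with $E$ away from $x$ is then constant too, because $\cG$ is affine. So $g$ is constant on that component. This proves (1).

For (2) and (3) we use the following remark. Let $C^\circ\subset C\setminus S$ be open. A $G$-bundle on $C^\circ\times\P^1$ which is trivial on every $\{x\}\times\P^1$ is isomorphic to the pull-back of its restriction to $C^\circ\times\{\infty\}$, by a unique isomorphism which is the identity at $\infty$.

In (2), clearly $J(f)\subset\{x\}$. If $J(f)$ were empty, the remark would extend the given identification with $E$ across $x$, and $g$ would be constant.

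In (3), $J(f)$ is finite by \eqref{closed}. For any $x\notin S$, the gerbe $\cU\to U$ is the gerbe of liftings of $\cE|_{\{x\}\times U}$ to a $G$-bundle. Taking $x\notin J(f)$, we see that $f$ lifts to $\cU$. Now apply the remark to $C^\circ=C\setminus(S\cup J(f))$.
\end{proof}

A \emph{Hecke curve} at $x\notin S$ is a map $\P^1\to U$ obtained by modification along a line of $\Gr_x$ through $o$. By Lemmas \ref{lines} and \ref{jumps}, the pairs $(f,x)$, with $f$ a Hecke curve at $x$, form an irreducible family. Let $\Gamma\subset\cR(U)\times C$ be its closure, and let $\cH\subset\cR(U)$ be the projection of $\Gamma$. A Hecke curve determines $x$ as its only jump. So $\Gamma$ is the graph of a dominant rational map
\[
\rho:\cH\dashrightarrow C .
\]

Hecke curves cover a dense subset of $U$, so the general one is free. By the uniqueness in the remark above, a Hecke curve with a marked point determines the line along which it is modified. So the marked Hecke curves at $x$ are parametrized by an open subset of a bundle of adjoint varieties over $U$. This has two consequences. First,
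\begin{equation}\label{dimH}
\dim\cH=\dim U+2h^\vee-3 .
\end{equation}
Second, since $U$ and the adjoint variety are unirational,
\begin{equation}\label{factor}
\text{every rational map from $\cH$ to an elliptic curve factors through $\rho$.}
\end{equation}
\end{say}

\begin{say}{\bf Critical curves.}
Fix $0\ne\omega\in H^0(C,\omega_C)$ and put
\[
\eta=p_*\big(\omega\wedge{\rm ch}_2(\cA)\big)\in H^1(U,\Omega^2_U).
\]
Let $f:\P^1\to U$ be a map and $s\in H^0(f^*T_U)$. Contracting $f^*\eta$ with $s$ and applying $f^*\Omega^1_U\to\Omega^1_{\P^1}$, we get a number $\nu_f(s)\in H^1(\P^1,\Omega^1_{\P^1})=\C$. The linear form $\nu_f$ is the infinitesimal Abel--Jacobi map. These forms define a regular one-form on the smooth variety of free maps. We say that $f$ is \emph{critical} if $\nu_f=0$. A stable map is critical if it is so on each component.

\begin{Proposition}\label{critical}
\begin{enumerate}
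\item A critical stable map has no jumps.
\item If a free map $f$ and all nearby maps have no jumps, then $f$ is critical.
\item Let $f:\P^1\to U$ be the modification at $p_i$ by a map from $\P^1$ to a one-dimensional Schubert variety of $\Gr_{p_i}$. Then $f$ is critical.
\item The class $\eta$ is nonzero, $W_3H^3(U,\Q)\ne0$, and the line $\C\eta$ depends only on the variety $U$. In particular, so does the notion of critical map.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $a\in H^1(C\times U,\cA\otimes p^*\Omega^1_U)$ be the Atiyah class of $\cE$ in the direction of $U$. It is the obstruction to a partial connection along $U$, and it induces the isomorphism $T_U\simeq R^1p_*\cA$. Let $\kappa:\cA\to\cA^\vee$ be the Killing form. Wedging with $\omega$ kills the Atiyah class in the direction of $C$. So $\eta$ is a nonzero constant times $p_*(\omega\wedge\kappa(a,a))$.

Given $f:\P^1\to U$, let $\cA_f$ and $a_f\in H^1(C\times\P^1,\cA_f\otimes\Omega^1_{\P^1})$ be the pull-backs. Up to a nonzero constant,
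\[
\nu_f(s)=\int_{C\times\P^1}\omega\wedge\kappa\big(a_f,a(s)\big).
\]
By the Leray spectral sequence, $s\mapsto a(s)$ is an isomorphism from $H^0(f^*T_U)$ to $H^1(C\times\P^1,\cA_f)$. Since $\omega$ trivializes $\omega_C$, Serre duality gives
\begin{equation}\label{criterion}
f\text{ is critical}\iff\kappa(a_f)=0\ \text{ in }\ H^1(C\times\P^1,\cA_f^\vee\otimes\Omega^1_{\P^1}).
\end{equation}

(1) Over $x\notin S$ the map $\kappa$ is an isomorphism. So if $f:\P^1\to U$ is critical, the bundle on $\{x\}\times\P^1$ has a holomorphic connection, and it is trivial. A bundle on a tree which is trivial on each component is trivial.

(2) Let $V$ be a smooth neighborhood of $f$ in ${\rm Hom}(\P^1,U)$ consisting of maps without jumps. Away from $S\times\P^1\times V$, the pull-back of $\cA$ to $C\times\P^1\times V$ agrees with the pull-back of its restriction to $C\times\{\infty\}\times V$. So the classes ${\rm ch}_2$ of these two bundles differ by a cycle supported on $S\times\P^1\times V$. By the projection formula, wedging with $\omega$ kills the class of this cycle. Hence the image of $\eta$ in $H^1(\P^1\times V,\Omega^2)$ is pulled back from $V$. Its component in $\Omega^1_{\P^1}\otimes\Omega^1_V$ is therefore zero. Along $\P^1\times\{f\}$ this component is $\nu_f$.

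(3) The family is constant away from $p_i$, which gives it a partial connection $\nabla$ along $\P^1$ there. The cocycle $a_f$ is the coboundary of the differences between $\nabla$ and local regular partial connections. By \eqref{criterion}, it suffices to show that $\kappa$ takes these meromorphic differences to regular sections of $\cA_f^\vee\otimes\Omega^1_{\P^1}$. This can be checked on the formal disc at $p_i$. It is preserved by pull-back, so we check it on the Schubert curve itself.

This curve is the orbit of $o$ under the $\SL_2$ of a simple affine root $\alpha_j$. Let $y_{\pm}$ be the root vectors of $\pm\alpha_j$, and let $\dot s_j$ represent the reflection. The curve is covered by the charts $g(u)=\exp(uy_-)$ and $g(u)=\dot s_j\exp(uy_-)$. In both, the connection form of $\nabla$ is $\pm g^{-1}dg=\pm y_-\,du$. So we need $\kappa(y_-,{\rm Lie}\,\mathcal P_i)\subset\C[[z]]$.

The vector $y_-$ pairs nontrivially only with the vectors $z^ky_+$, and the result is a multiple of $z^k$. Such a vector lies in ${\rm Lie}\,\mathcal P_i$ exactly when $k+\alpha_j(\theta_i)\ge0$. On the alcove $\alpha_j\le1$, with equality only at a vertex whose exponential is central. As $t_i$ is not central, $\alpha_j(\theta_i)<1$ and $k\ge0$, as required.

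(4) Hecke curves jump, so they are not critical and $\eta\ne0$. Let $\overline U$ be any smooth projective compactification of $U$ with normal crossing boundary. The cycle ${\rm ch}_2(\cA)$ extends to $C\times\overline U$. So $\eta$ lies in the image of
\[
H^1(\overline U,\Omega^2_{\overline U})\longrightarrow H^1(\overline U,\Omega^2_{\overline U}(\log))={\rm gr}^2_FH^3(U,\C)\longrightarrow H^1(U,\Omega^2_U).
\]
The first arrow has image ${\rm gr}^2_FW_3H^3(U,\C)$, which has dimension at most one by Lemma \ref{H3}. Hence this space is nonzero, and $\C\eta$ is exactly the image of $H^1(\overline U,\Omega^2_{\overline U})$.
\end{proof}

\begin{Proposition}\label{points}
A point $x\in C$ belongs to $S$ if and only if there is a critical stable map $f$ with $(f,x)\in\Gamma$.
\end{Proposition}

\begin{proof}
If $(f,x)\in\Gamma$ and $x\notin S$, then $f$ jumps at $x$ by \eqref{closed}. So $f$ is not critical.

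For the converse we let lines degenerate in the family of the $\Gr_x$. The closure of the cones $X\subset\Gr_x$, $x\notin S$, is a variety which is projective locally over $C$. In the space of stable maps to its fibers, let $K$ be the closure of the lines through $o$ over $C\setminus S$. Then $K$ is irreducible, and $K\to C$ is proper and surjective. The group scheme of jets of $\cG$ of sufficiently high order is smooth over $C$, and it preserves these lines over $C\setminus S$. So it acts on $K$.

In particular, the Iwahori subgroup of $\mathcal P_i$ acts on the fiber $K_{p_i}$ through a connected solvable algebraic group. By Borel's theorem it has a fixed point $g_0$. The image of $g_0$ is invariant, so it is a union of one-dimensional Schubert varieties.

The triples $(g,E,\varphi)$, with $g\in K$ and $\varphi$ a trivialization of $E$ at the point under $g$, form an irreducible stack. Those whose modification takes values in $\cU$ form an open substack. Its general member gives a Hecke curve, so it maps to $\Gamma$. By Lemma \ref{jumps}(1) it contains a triple $(g_0,E,\varphi)$. This gives a point $(f,p_i)\in\Gamma$, and $f$ is critical by Proposition \ref{critical}(3).
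\end{proof}
\end{say}

\begin{say}{\bf Recovering the Hecke curves.}
Call an irreducible component of $\cR(U)$ \emph{admissible} if it contains a critical stable map and its general member is a free map $\P^1\to U$ which is not critical. By Proposition \ref{critical}(4), this notion depends only on $U$.

\begin{Proposition}\label{hecke}
Let $A$ be a line bundle on $U$ with positive degree on every nonconstant map $\P^1\to U$. Then $\cH$ is the unique admissible component of least $A$-degree.
\end{Proposition}

\begin{proof}
Since $\cU$ is big in the smooth stack $\Bun$, the pull-back of $A$ extends to $\Bun$. For $g:\P^1\to\Gr_x$, let $\delta(g)$ be its degree on the modification by $g$. By connectedness this does not depend on $(E,\varphi)$. By Lemma \ref{jumps}(1) it is positive if $g$ is nonconstant. For $x\notin S$ we have $\delta(g)=\delta_0\deg g$, where $\delta_0$ is the $A$-degree of the Hecke curves.

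Let $f$ be the general member of an admissible component. The component contains a map without jumps, by Proposition \ref{critical}(1). So $J(f)\ne C\setminus S$ by \eqref{closed}. By Proposition \ref{critical}(2), $J(f)$ is not empty. Write $f$ as in Lemma \ref{jumps}(3). It is the restriction to the diagonal of a map from a product of copies of $\P^1$ to $\Bun$, one for each $x\in S\cup J(f)$. Therefore
\[
\deg f^*A=\sum_{x\in S}\delta(g_x)+\delta_0\sum_{x\in J(f)}\deg g_x\ \ge\ \delta_0 .
\]
Equality holds only if there is one jump, the corresponding $g_x$ is a line, and all the other $g_x$ are constant. In that case $f$ is a Hecke curve.

It remains to see that $\cH$ lies in an admissible component. The general Hecke curve is free and not critical, and together these conditions are open. Moreover $\cH$ contains a critical map by Proposition \ref{points}. So a component containing $\cH$ is admissible. It has degree $\delta_0$, and hence it equals $\cH$.
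\end{proof}
\end{say}

\begin{say}{\bf Torelli theorem.}
We can now assemble the proof of the theorem stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) is Propositions \ref{flags} and \ref{constant}.

For (1), write $\cM'=\cM_{\bt'}(C',S')$. Since $\cM^{rs}$ is big in $\cM$, there is a big open subset $U\subset\cM^{rs}$ which is identified with a big open subset of $\cM'$. By Proposition \ref{critical}(4), $W_3H^3(U,\Q)\neq0$.

Suppose that $\bt'$ is exceptional. By Proposition \ref{constant}, $U$ is then an open subset of $\cM_{\bt'}(C'',S'')$ for every elliptic curve $C''$. By Lemma \ref{H3}, all the Hodge structures $H^1(C'',\Q)$ would be isomorphic. This is absurd, since there are nonisogenous elliptic curves. So $\bt'$ is not exceptional, and after shrinking $U$ we may assume that it is a big open subset of both $\cM^{rs}$ and $\cM'^{\,rs}$.

The two modular descriptions of $U$ give the same critical maps, by Proposition \ref{critical}(4). Apply Proposition \ref{hecke} to both, with $A$ the restriction of one ample line bundle on $\cM$. It shows that they give the same component $\cH$. By \eqref{dimH}, $G$ and $G'$ have the same dual Coxeter number.

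We now have two dominant maps $\rho:\cH\dashrightarrow C$ and $\rho':\cH\dashrightarrow C'$. By \eqref{factor}, each factors through the other. So $\rho'=\sigma\circ\rho$ for an isomorphism $\sigma:C\to C'$, and the graphs satisfy $\Gamma'=({\rm id}\times\sigma)(\Gamma)$. Proposition \ref{points} gives $\sigma(S)=S'$.
\end{proof}
\end{say}

\end{document}
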